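\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\diver}{\operatorname{div}}
\title[A short proof of radial Zakharov blow-up]
 {A short proof of finite-time blow-up for radial negative-energy
 solutions of the Zakharov system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
J.~Liu recently showed that, in dimensions two and three, every radial
$H^2\times H^1\times H^1$ solution of the Zakharov system with negative
energy has a bounded lifespan. We give a shorter proof. The momentum
law is tested once, against a polynomial vector field supported in a
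narrow backward cone. This bounds the energy of any radial solution on
$[0,T]$ from below by an explicit quantity that tends to zero as
$T\to\infty$.
\end{abstract}
\maketitle

\section{Introduction}

Langmuir waves in a plasma with ion sound speed $c_0>0$ are modeled by
the Zakharov system \cite{Zakharov}
\begin{equation}\label{eq:zakharov}
 \begin{cases}
 i\partial_t\psi+\Delta\psi=n\psi,\\
 \partial_t n=-\diver v,\\
 \partial_t v=-c_0^2\nabla(n+|\psi|^2).
 \end{cases}
\end{equation}
The unknowns are a complex function $\psi$, a real function $n$, and a
real vector field $v$ on $\R^d$, where $d\in\{2,3\}$. They are
\emph{radial} if $\psi$ and $n$ depend only on $r=|x|$ and $v$ has the
form $h(r)x/r$. With $w=v/c_0$, the densities of energy and momentum are
\begin{equation}\label{eq:densities}
 e=|\nabla\psi|^2+n|\psi|^2+\tfrac12n^2+\tfrac12|w|^2,
 \qquad P=\im(\bar\psi\nabla\psi)+c_0^{-1}nw .
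\end{equation}
A solution is \emph{regular} if it is continuous in time with values in
$H^2\times H^1\times H^1$. From the Cauchy theory (see
\cite[p.~434]{Merle}) we need only the following facts. Data in this
space generate a unique maximal regular solution, which is radial if
the data are, and $M=\int|\psi|^2$ and $E=\int e$ do not depend on
time. Integrals without limits are taken over $\R^d$.

For the focusing cubic Schr\"odinger equation, which is the formal case
$c_0=\infty$, negative energy forces blow-up in finite time when the
data have finite variance (Glassey \cite{Glassey}) or are radial (Ogawa
and Tsutsumi \cite{OT}). Merle \cite{Merle} carried the virial method
over to \eqref{eq:zakharov} and showed that radial solutions with $E<0$
blow up in finite or infinite time. For $d=3$, Guo, Nakanishi, and Wang
\cite[Thm.~1.1(b)]{GNW} obtained such an alternative for a larger set
of data below the ground state. Particular solutions with finite
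lifespan were built by Glangetas and Merle \cite{GM} for $d=2$ and by
Yin \cite{Yin} for $d=3$.

Liu \cite[Thm.~1.1]{Liu} recently removed the infinite-time case from
Merle's theorem, and his is the only earlier proof known to us. We
obtain his result, which is the second assertion below, from a single
inequality for the initial data.

\begin{theorem}\label{thm:main}
Let $d\in\{2,3\}$ and $c_0>0$. If a radial regular solution of
\eqref{eq:zakharov} exists on $[0,T]$, then for every $0<L\le c_0T/4$,
\begin{equation}\label{eq:main}
 -\frac d5E\le\frac LT\norm{P(0)}_1
   +4M\Bigl(\frac LT+\frac5L+\frac M{L^{d-1}}\Bigr)^2 .
\end{equation}
Consequently, for radial data in $H^2\times H^1\times H^1$ with $E<0$,
both endpoints of the maximal interval of existence are finite.
\end{theorem}

\begin{remark}
Both sides of \eqref{eq:main} are continuous functions of the data in
$H^1\times L^2\times L^2$. The theorem therefore passes to that space
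by approximation and the local theory of \cite{BC}, as in \cite{Liu}.
For $d=3$ the proof also gives finite-time blow-up for the regular
solutions covered by \cite[Thm.~1.1(b)]{GNW}; see the end of
Section~\ref{sec:lifespan}.
\end{remark}

\subsection{Outline of the proof}

\paragraph{\textbf{One test field.}}
We pair the momentum density with
\begin{equation}\label{eq:field}
 F(t,x)=(R^2-|x|^2)_+^2\,x,\qquad R=\nu(T-t).
\end{equation}
The quantity $J=\int F\cdot P$ vanishes at $t=T$, and the main term of
$J'$ is $dER^4$. If $\nu\le c_0/4$, completing squares in $w$, in $n$,
and in a weighted norm of $\nabla\psi$ leaves an error that depends on
the solution only through its mass. One integration over $[0,T]$ gives
\eqref{eq:main} with $L=\nu T$.

\smallskip
\paragraph{\textbf{What is borrowed.}}
Three ideas come from \cite{Liu}: shrinking the radius at constant
speed, weighting the virial by a power of the radius, and controlling
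the wave momentum by a weighted $n^2$ term. The last needs a multiplier
whose divergence departs quadratically from its value at the origin, a
feature used earlier by Nguyen and Dinh \cite{ND}. The momentum
identity is Merle's, and the radial estimate is a weighted form of
Strauss's inequality \cite{Strauss}, as in \cite{OT,Merle,Liu}. Both
are proved below. Deducing nonexistence from dilates of one compactly
supported function is the test function method; see Mitidieri and
Pohozaev \cite{MP}.

\smallskip
\paragraph{\textbf{What is no longer needed.}}
In \cite{Liu} the speed is a fixed fraction of $c_0$. This costs a term
$c_0^2M/8$ that may exceed $d|E|$, and the proof has two stages. First
the virial is made large at a fixed radius. Then it is treated as a
function of time and radius, corrected so as to satisfy a transport
inequality, and followed to the boundary $R=0$. Here the cone is long
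and narrow: $\nu\to0$. The cost of moving the radius is then
$O(\nu^2M)$, and the initial virial contributes $O(\nu)$, whatever its
sign. So there is no fixed-radius stage, no two-variable virial, and no
corrected functional. Moreover, the coefficients produced by
\eqref{eq:field} are quadratic polynomials in one weight, and a single
computation covers both dimensions.

\section{The radial momentum identity}\label{sec:momentum}

The next lemma is the radial case of Merle's local virial identity
\cite[Eq.~(3.27)]{Merle}, with a multiplier that depends on time.

\begin{lemma}\label{lem:momentum}
Consider a radial regular solution on $[0,T]$. Let
$\phi\in C^1([0,T]\times\R^d)$ be real with compact support, and put
$F=\phi x$. Then $J=\int F\cdot P$ belongs to $C^1([0,T])$, and
\begin{equation}\label{eq:momentum}
\begin{aligned}
 J'={}&\int\partial_tF\cdot P
   +\int(\diver F)\bigl(e+|\nabla\psi|^2-\tfrac12\Delta|\psi|^2\bigr)\\
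   &-(d-1)\int\phi\,\bigl(2|\nabla\psi|^2+|w|^2\bigr).
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:zakharov} and $H^2\subset L^\infty$, the solution is $C^1$
in time with values in $L^2$. In the sense of distributions,
\begin{align*}
 \partial_t\im(\bar\psi\nabla\psi)
 &=2\im(\partial_t\bar\psi\,\nabla\psi)
      +\nabla\im(\bar\psi\,\partial_t\psi)\\
 &=-2\re(\Delta\bar\psi\,\nabla\psi)+n\nabla|\psi|^2
   +\nabla\bigl(\tfrac12\Delta|\psi|^2-|\nabla\psi|^2-n|\psi|^2\bigr),\\
 \partial_t(c_0^{-1}nw)
 &=-(\diver w)w-n\nabla|\psi|^2-\tfrac12\nabla n^2 .
\end{align*}
The first line is the product rule, which extends to
$\psi\in C_tH^1\cap C^1_tL^2$ by mollification in $x$. The other two
use \eqref{eq:zakharov}. An $H^1$ field $X=h(r)x/r$ has divergence
$h'+(d-1)h/r$, so
\[
 \re\bigl((\diver\bar X)X\bigr)
   =\tfrac12\nabla|X|^2+(d-1)|X|^2\frac x{r^2}\qquad\text{in }L^1 .
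\]
Apply this to $X=\nabla\psi$ and $X=w$, and add the two time
derivatives:
\[
 \partial_tP=-\nabla\bigl(e+|\nabla\psi|^2-\tfrac12\Delta|\psi|^2\bigr)
     -(d-1)\bigl(2|\nabla\psi|^2+|w|^2\bigr)\frac x{r^2}.
\]
Here $P$, the function under the gradient, and the last term all lie in
$C_tL^1$. We may therefore pair the equation with the $C^1$ field $F$,
and this yields \eqref{eq:momentum}.
\end{proof}

\section{Weighted bounds on a cone}\label{sec:cone}

Fix a radial regular solution on $[0,T]$, and let $F$ and $R$ be given
by \eqref{eq:field}. Lemma~\ref{lem:momentum} applies to
$\phi=(R^2-r^2)_+^2$, because $s\mapsto s_+^2$ is $C^1$.

\begin{lemma}\label{lem:cone}
If $0<\nu\le c_0/4$, then for $0\le t<T$,
\begin{equation}\label{eq:cone}
 J'\le dER^4+4M\bigl(\nu R^2+5R+MR^{3-d}\bigr)^2 .
\end{equation}
\end{lemma}

\begin{proof}
In terms of $\theta=\min\{r^2/R^2,1\}$ we have
\[
 \phi=R^4(1-\theta)^2,\qquad
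 |\partial_tF|=4\nu R^4\sqrt\theta\,(1-\theta),\qquad
 \diver F=R^4(d-g),
\]
where $g=(2d+4)\theta-(d+4)\theta^2$. This function is Lipschitz in
$x$. Since $0\le\theta\le1$ and $|\nabla\theta|\le2\sqrt\theta/R$,
\[
 2\theta\le g\le10\theta,\qquad |\nabla g|\le20\sqrt\theta/R .
\]
Substitute into \eqref{eq:momentum}, use $\int e=E$, and integrate the
term with $\Delta|\psi|^2$ by parts once. The result is
\begin{equation}\label{eq:exact}
\begin{aligned}
 R^{-4}J'={}&dE+R^{-4}\int\partial_tF\cdot P
     -\tfrac12\int\nabla g\cdot\nabla|\psi|^2\\
   &-\int\Bigl(a|\nabla\psi|^2+b|w|^2
        +g\bigl(\tfrac12n^2+n|\psi|^2\bigr)\Bigr),
\end{aligned}
\end{equation}
where, with the convention $\theta^0=1$,
\begin{align*}
 a&=2g-d+2(d-1)(1-\theta)^2=d-2+12\theta-10\theta^2\ge\theta^{3-d},\\
 b&=\tfrac12g+(d-1)(1-\theta)^2\ge(1-\theta)^2 .
\end{align*}

The wave variables can be removed pointwise. Since $4\nu/c_0\le1$, the
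terms under the integral signs in \eqref{eq:exact} that contain $n$ or
$w$ add up to at most
\begin{multline*}
 \sqrt\theta\,|n|\,(1-\theta)|w|-(1-\theta)^2|w|^2
      -g\bigl(\tfrac12n^2+n|\psi|^2\bigr)\\
 \le\tfrac14\theta n^2-g\bigl(\tfrac12n^2+n|\psi|^2\bigr)
 \le-g\bigl(\tfrac14n^2+n|\psi|^2\bigr)
 \le g|\psi|^4 .
\end{multline*}
Put $K=\norm{\theta^{(3-d)/2}\nabla\psi}_2$. As $\theta\le\theta^{3-d}$,
we have $\int\sqrt\theta\,|\psi||\nabla\psi|\le\sqrt M\,K$. This bounds
the rest of the term with $\partial_tF$ and the term with $\nabla g$,
so that
\begin{equation}\label{eq:reduced}
 R^{-4}J'\le dE-K^2+\Bigl(4\nu+\frac{20}R\Bigr)\sqrt M\,K
      +10\int\theta|\psi|^4 .
\end{equation}

The weight $\theta$ is nondecreasing in $r$ and satisfies
$\theta\le(r/R)^{d-1}\theta^{(3-d)/2}$. The profile of the radial $H^1$
function $\psi$ is locally absolutely continuous on $(0,\infty)$ and
tends to zero at infinity. Hence, by Cauchy--Schwarz, for every $r>0$,
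\[
 \theta(r)|\psi(r)|^2\le2\int_r^\infty\theta\,|\psi||\partial_s\psi|\dd s
   \le\frac{2\sqrt M\,K}{|\mathbb S^{d-1}|\,R^{d-1}}
   \le\frac{\sqrt M\,K}{\pi R^{d-1}} .
\]
Thus $10\int\theta|\psi|^4\le4M^{3/2}R^{1-d}K$, and \eqref{eq:reduced}
becomes
\begin{equation}\label{eq:quadratic}
 R^{-4}J'\le dE-K^2+BK,\qquad
 B=4\sqrt M\Bigl(\nu+\frac5R+\frac M{R^{d-1}}\Bigr).
\end{equation}
Now $BK-K^2\le B^2/4$ gives \eqref{eq:cone}.
\end{proof}

\section{Finiteness of the lifespan}\label{sec:lifespan}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\nu=L/T$ in Lemma~\ref{lem:cone}. Then $R\le L$ and
$\int_0^TR^4\dd t=TL^4/5$. Also $F(T,\cdot)=0$ and $|F(0,\cdot)|\le L^5$.
Integrating \eqref{eq:cone} over $[0,T]$, we find
\[
 -L^5\norm{P(0)}_1\le J(T)-J(0)
   \le\tfrac d5ETL^4+4MT\bigl(\nu L^2+5L+ML^{3-d}\bigr)^2 .
\]
Division by $TL^4$ gives \eqref{eq:main}.

If the solution exists for all $t\ge0$, let $T\to\infty$ and then
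$L\to\infty$ in \eqref{eq:main} to obtain $E\ge0$. If it exists for all
$t\le0$, apply this to $(\bar\psi,n,-v)(-t)$, which is a radial regular
solution with the same energy. So $E<0$ makes both endpoints finite.
\end{proof}

\begin{remark}
For $d=3$ we have $K=\norm{\nabla\psi}_2$, and the hypothesis $E<0$ can
be weakened to $\kappa:=\inf_tK^2>3E$. Indeed, choose
$\varepsilon\in(0,1)$ with $E'=E-(1-\varepsilon)\kappa/3<0$. The right
side of \eqref{eq:quadratic} is at most $3E'+B^2/(4\varepsilon)$, and
the proof above goes through with $E'$ in place of $E$ and
$4M/\varepsilon$ in place of the factor $4M$.

To apply this, let $Q$ be the ground state of $-\Delta Q+Q=Q^3$ on
$\R^3$, and put $y_*=\norm Q_2\norm{\nabla Q}_2$. In our normalization
the hypotheses of \cite[Thm.~1.1(b)]{GNW} read
\[
 3ME<y_*^2,\qquad \norm{\nabla\psi(0)}_2^2<\tfrac34\norm{\psi(0)}_4^4 .
\]
Weinstein's sharp inequality \cite{Weinstein} states that
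$\norm u_4^4\le\frac4{3y_*}\norm u_2\norm{\nabla u}_2^3$ on $H^1(\R^3)$.
For $y=\sqrt M\,K$, it turns the second hypothesis into $y(0)>y_*$.
Combined with $E\ge K^2-\frac12\norm\psi_4^4$, it also gives
$ME\ge y^2-2y^3/(3y_*)$, so the first hypothesis excludes $y(t)=y_*$.
By continuity $y>y_*$ at all times, whence $\kappa\ge y_*^2/M>3E$.
Radial regular solutions with such data therefore have a bounded
lifespan.
\end{remark}

\section*{AI use declaration}
This note, including its proofs, was written by the AI system Claude,
starting from the preprint \cite{Liu}.

\end{document}
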